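\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\Ob}{O_{\breve E}}
\newcommand{\sub}[1]{\overset{#1}{\subset}}
\newcommand{\cv}{\curlyvee}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
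\DeclareMathOperator{\Span}{span}

\title[A short proof of the Bruhat--Tits stratification]
{A short proof of the Bruhat--Tits stratification of the unitary
Rapoport--Zink space with maximal parahoric level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Cho's theorem on the unramified
unitary Rapoport--Zink space $\CN$ of signature $(1,n-1)$ with maximal
parahoric level structure. The theorem says that $\CN_{red}$ is covered by
smooth projective Deligne--Lusztig varieties $\CN_\Lambda$, whose
intersections can be read off from the vertex lattices $\Lambda$. We obtain
the covering from two maps between lines whose composite is zero. One
tangent space computation then gives the smoothness and the dimension of
$\CN_\Lambda$ and identifies it as a scheme.
\end{abstract}

\maketitle
\tableofcontents

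\section{Introduction}

This paper concerns the basic locus of unitary Shimura varieties at an inert
prime. By the uniformization theorem of \cite{RZ}, describing this locus
amounts to describing the reduced scheme of a Rapoport--Zink space. For
signature $(1,n-1)$ and hyperspecial level structure, this was done by
Vollaard and Wedhorn (\cite{Vol}, \cite{VW}). Cho (\cite{Cho}) treated every
maximal parahoric level, extending unpublished work of Kudla and Rapoport.
Our aim is a simpler proof of his main result, \cite[Theorem 1.1]{Cho}. We do
not revisit the results of that paper on regularity, uniformization and
special cycles.

\subsection{The result: relative Rapoport--Zink spaces}\label{ss:result}

Let $p>2$, and let $F/\BQ_p$ be a finite extension with uniformizer $\pi$ and
residue field $\BF_q$. We write $E$ for its unramified quadratic extension,
$\breve E$ for the completed maximal unramified extension of $E$, and $k$ for
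the residue field of $\breve E$. For $0\le h\le n$, let
$\CN=\CN^h_{E/F}(1,n-1)_{\Ob}$ be the Rapoport--Zink space recalled in
Section \ref{ss:moduli}.

The framing object of $\CN$ determines an $n$-dimensional skew-hermitian
space $C$ over $E$. For $i=0,1$, let $\CL_i$ be the set of $O_E$-lattices
$\Lambda\subset C$ with
$\pi^{i+1}\Lambda^\vee\subset\Lambda\subset\pi^i\Lambda^\vee$. These are the
\emph{vertex lattices}, and the \emph{type} $t(\Lambda)$ is the length of
$\Lambda/\pi^{i+1}\Lambda^\vee$. We put
\[
h_0:=h,\qquad h_1:=n-h,\qquad
\CL_i^+:=\{\Lambda\in\CL_i\mid t(\Lambda)\ge h_i+1\}.
\]
Each $\Lambda\in\CL_i^+$ defines a closed subfunctor $\CN_\Lambda$ of the
special fiber of $\CN$ (Definition \ref{def:stratum}), which is not assumed to
be reduced. Let $\CN^0_\Lambda$ be the complement in $\CN_\Lambda$ of all
$\CN_{\Lambda'}$ with $\Lambda'\in\CL_i^+$ and $\Lambda'\subsetneq\Lambda$.

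\begin{theorem}[Cho]\label{thm:main}
Let $i\in\{0,1\}$ and $\Lambda,\Lambda'\in\CL_i^+$.
\begin{enumerate}
\item $\CN_\Lambda$ is isomorphic to a closed Deligne--Lusztig variety. It is
smooth, projective and geometrically irreducible, and its dimension is
$\frac12(t(\Lambda)-h_i-1)+h_i$.
\item $\CN_\Lambda^0$ is a dense open subscheme of $\CN_\Lambda$. As $\Lambda$
runs through $\CL_0^+\sqcup\CL_1^+$, the $\CN^0_\Lambda$ stratify $\CN_{red}$:
they form a locally finite covering, those with the same $i$ are pairwise
disjoint, and $\CN_\Lambda$ is the union of the $\CN^0_{\Lambda''}$ with
$\Lambda''\in\CL_i^+$ and $\Lambda''\subset\Lambda$.
\item If $\Lambda'\subset\Lambda$, then $\CN_{\Lambda'}\subset\CN_\Lambda$.
\item $\CN_\Lambda$ meets $\CN_{\Lambda'}$ exactly when
$\Lambda\cap\Lambda'\in\CL_i^+$, and then
$\CN_\Lambda\cap\CN_{\Lambda'}=\CN_{\Lambda\cap\Lambda'}$ as schemes.
\item For $\Lambda_0\in\CL_0^+$ and $\Lambda_1\in\CL_1^+$, the scheme
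$\CN_{\Lambda_0}$ meets $\CN_{\Lambda_1}$ exactly when
$\pi\Lambda_1^\vee\subset\Lambda_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The variety in (1) is the closure $\overline{X_I(w)}$ that appears in
\cite[Section 3.4]{Cho}. In (2), we have spelled out the meaning of the word
stratification in \cite{Cho}; by (5), strata with different $i$ can overlap.
When $F/\BQ_p$ is unramified, the theorem also holds over $\BF_{q^2}$ (see
Remark \ref{rem:descent}).
\end{remark}

\subsection{The proof: relation to earlier work}

The proof has three parts.

The first is to show that every point lies on some $\CN_\Lambda$. A point is a
pair of lattices $A\subset B$. As in \cite[Lemma 2.1]{Vol} and
\cite[Lemmas 2.7, 2.8]{Cho}, we enlarge both step by step until they become
rational. Cho compares the two resulting chains in six cases, two of which
have subcases. We start each chain one step lower, at the Hodge filtration,
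and look only at the last step. There we find two maps between modules of
length at most one whose composite is zero. One of them vanishes, and this
produces the vertex lattice (Proposition \ref{prop:cover}).

The second is the geometry of the target variety. We present it as the scheme
of flags $P\subset Q$ with $(P,Q)=(Q,P)=0$. It is smooth by a count of
equations, and it is irreducible because a normal complete intersection
dominates it. Thus the dimension formula for Deligne--Lusztig varieties, the
normality of their closures and the irreducibility theorem of \cite{BR}, all of
which enter \cite{Cho}, are not needed. For $h=0$, the equations of this
complete intersection go back to Lusztig (\cite{Lus}), and its normality was
observed by Hansen (\cite{Han}).

The third is the isomorphism. In \cite{Cho}, it rests on a local freeness
result from \cite{VW}, the theory of windows over imperfect fields and
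Zariski's main theorem. We define a morphism only on the reduced scheme, where
everything can be checked on $k$-points, and then compare tangent spaces. The
comparison also shows that $\CN_\Lambda$ is reduced. This use of
Grothendieck--Messing theory is known from other settings (see \cite{GY},
\cite{LTXZZ}, \cite{HZ}, and see \cite{LZ} for reducedness when $h=0$). It
requires the correct Frobenius twist of the morphism, an issue pointed out by
He, Luo and Shi (\cite{HLS}; see Remark \ref{rem:twist}).

Muller (\cite{Mul}) has extended Cho's lemma and theorem to all parahoric
levels. Another general form of the lemma is proved by He and Zhou
(\cite{HZ}). Up to perfection, decompositions of this kind also follow from
the group-theoretic results of \cite{GHN}. We use none of these results. Apart
from textbook algebraic geometry and Lang's theorem, our inputs are the
representability statements in Section \ref{ss:moduli} and the general facts
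(D1)--(D3) in Section \ref{ss:dieudonne}.

Section \ref{sec:points} describes $\CN(k)$ and contains the first part of the
proof. Section \ref{sec:strata} contains the other two parts and ends with the
deduction of Theorem \ref{thm:main}.

\section{The moduli space $\CN$ and its points}\label{sec:points}

In this section, we recall the moduli problem and attach a vertex lattice to
each of its $k$-points.

\subsection{The moduli space $\CN$}\label{ss:moduli}

A \emph{strict formal $O_F$-module} is a formal $p$-divisible group with an
$O_F$-action that induces the structure action on its Lie algebra. All modules
below are supersingular, that is, of relative slope $1/2$. We write $X^\vee$
for the dual strict module. An $O_E$-action $i_X$ on $X$ gives the action
$a\mapsto i_X(a^*)^\vee$ on $X^\vee$, where $*$ is the conjugation of $E/F$. It
also gives a grading $\Lie X=(\Lie X)_0\oplus(\Lie X)_1$, with $O_E$ acting on
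the first summand through the structure map. \emph{Signature $(1,n-1)$} means
that the summands have ranks $1$ and $n-1$.

We consider triples $(X,i_X,\lambda_X)$ of $F$-height $2n$ and signature
$(1,n-1)$, where $\lambda_X:X\to X^\vee$ is an $O_E$-linear polarization whose
kernel lies in $X[\pi]$ and has order $q^{2h}$. Fix one such triple
$(\BX,i_\BX,\lambda_\BX)$ over $k$. The functor $\CN$ classifies such triples
together with an $O_E$-linear quasi-isogeny $\rho_X$ of height $0$ from $X$ to
$\BX$, defined modulo $\pi$. Here $\lambda_X$ is taken up to $O_F^\times$ and
must agree with $\rho_X^\vee\lambda_\BX\rho_X$ up to $O_F^\times$. We normalize
it so that the two are equal. The functor $\CN$ is a formal scheme, locally
formally of finite type over $\Ob$ (\cite[Theorem 2.16]{RZ}, \cite{Mih}).

Only $k$-schemes $S$ will occur as bases, and we use the following notation. A
\emph{framed module} over $S$ is a strict formal $O_F$-module $X$ with an
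$O_E$-action and an $O_E$-linear quasi-isogeny $\rho_X:X\to\BX_S$ of any
height. We write $X\le X'$ if $\rho_{X'}^{-1}\rho_X$ is an isogeny. This
condition is represented by a closed subscheme of $S$
(\cite[Proposition 2.9]{RZ}). We frame $X^\vee$ by
$(\rho_X^\vee\lambda_\BX)^{-1}$, so that duality reverses $\le$. Finally,
$\pi X$ denotes $X$ with the framing $\pi\rho_X$. Then $\CN(S)$ is the set of
isomorphism classes of framed modules of signature $(1,n-1)$ such that
\begin{equation}\label{eq:moduli}
\pi X^\vee\le X\le X^\vee,\qquad \deg(X\to X^\vee)=q^{2h}.
\end{equation}
The condition on the degree is equivalent to $\rho_X$ having height $0$.

\subsection{Relative Dieudonn\'e theory}\label{ss:dieudonne}

Let $\sigma$ be the Frobenius of $\breve E/F$. We use the following standard
facts on supersingular strict formal $O_F$-modules (see
\cite[Proposition 3.56]{RZ}, \cite{ACZ}, \cite[Section 3]{KRZ}, and the
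appendix of \cite{Mih} for duality).

\begin{itemize}
\item[(D1)] Over $k$, the covariant relative Dieudonn\'e functor is an
equivalence, compatible with duality, onto the category of finite free
$\Ob$-modules $M$ of slope $1/2$ with a $\sigma$-linear operator $\CF$ and a
$\sigma^{-1}$-linear operator $\CV$ such that $\CF\CV=\CV\CF=\pi$.
\item[(D2)] Over a $k$-scheme, there is an exact sequence of vector bundles
\[
0\to\Fil(X)\to D(X)\to\Lie X\to0,
\]
which is $O_F$-linearly functorial in $X$ and compatible with base change.
Over $k$, we have $D(X)=M/\pi M$ and $\Fil(X)=\CV M/\pi M$. There is a
functorial perfect pairing between $D(X)$ and $D(X^\vee)$, under which
$\Fil(X)$ is the annihilator of $\Fil(X^\vee)$.
\item[(D3)] Let $\tilde X$ be a deformation of $X/k$ to $k[\epsilon]$, where
$\epsilon^2=0$. There is a canonical identification
$D(\tilde X)=D(X)\otimes_kk[\epsilon]$, compatible with homomorphisms and with
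duality. The map $\tilde X\mapsto\Fil(\tilde X)$ identifies the $k$-vector
space of such deformations with the space $\Hom(\Fil(X),\Lie X)$ of lifts of
$\Fil(X)$.
\end{itemize}

An $O_E$-action grades all these modules in the same way as $\Lie X$.

\subsection{The points of $\CN$ as pairs of lattices}\label{ss:lattices}

Let $N=N_0\oplus N_1$ be the rational Dieudonn\'e module of $\BX$. The
operators $\CF$ and $\CV$ exchange $N_0$ and $N_1$. The polarization gives a
nondegenerate alternating form on $N$ for which $N_0$ and $N_1$ are isotropic
and $\langle\CF x,y\rangle=\langle x,\CV y\rangle^\sigma$. For a lattice
$L\subset N_j$, let $L^\perp\subset N_{1-j}$ be its dual. Then
$(\CF L)^\perp=\CV^{-1}L^\perp$.

The $\sigma^2$-linear operator $\tau:=\CV^{-1}\CF$ has slope $0$. Hence
$N_0=C\otimes_E\breve E$ with $C:=N_0^\tau$, and we identify the
$O_E$-lattices in $C$ with the $\tau$-invariant $\Ob$-lattices in $N_0$. On
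$N_0$, put $\{x,y\}:=\langle x,\CF y\rangle$. We have
\begin{equation}\label{eq:form}
\{\tau y,x\}=-\{x,y\}^\sigma,
\end{equation}
so this form is skew-hermitian on $C$. For a lattice $L\subset N_0$, we define
\[
L^\vee:=\{x\in N_0\mid\{x,L\}\subset\Ob\}=\CV^{-1}L^\perp,\qquad
\Phi L:=\pi L^\vee=\CF L^\perp.
\]
The operation $\Phi$ reverses inclusions and preserves their indices. Moreover,
\[
\Phi^2L=\tau L,\qquad \Phi^{-1}L=\CV L^\perp,\qquad
\Phi(\pi L)=\pi^{-1}\Phi L.
\]
We write $L'\sub{r}L$, or $[L:L']=r$, if $L/L'$ has length $r$, and we extend
the index $[L:L']$ additively to arbitrary pairs of lattices.

\begin{proposition}[cf.\ {\cite[Proposition 2.4]{Cho}}]\label{prop:points}
The map $(A,B)\mapsto M=A\oplus B^\perp$ identifies $\CN(k)$ with the set of
pairs of lattices in $N_0$ such that
\[
\pi B\subset A\sub{h}B,\qquad \Phi B\sub1A,\qquad \Phi^{-1}B\sub1A.
\]
The last two conditions are equivalent to $\Phi^{-1}A\sub1B$ and
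$\Phi A\sub1B$, respectively.
\end{proposition}

\begin{proof}
Since $M^\perp=B\oplus A^\perp$, the first condition is \eqref{eq:moduli}. A
graded lattice $M$ is a Dieudonn\'e module of signature $(1,n-1)$ if and only
if $\CF M_1\sub1M_0$ and $\CV M_1\sub1M_0$. Indeed, a sublattice of index one
contains $\pi M_0$, so these two inclusions force $\CV M_0\subset M_1$ and
$\CF M_0\subset M_1$, both of index $n-1$. Now $\CF M_1=\Phi B$ and
$\CV M_1=\Phi^{-1}B$. For the last assertion, apply $\Phi^{-1}$ and $\Phi$.
\end{proof}

For any two lattices, we have
\begin{equation}\label{eq:index}
[L:\Phi L]=[L':\Phi L']+2[L:L'].
\end{equation}
Taking for $L'$ the lattice $B$ of a point, we see that $[L:\Phi L]\equiv h+1$
modulo $2$ for every $L$.

\subsection{The vertex lattice attached to a point}

We fix $(A,B)\in\CN(k)$. Let $\Lambda_A$ and $\Lambda_B$ be the smallest
$\tau$-invariant lattices containing $A$ and $B$. Since $\Phi B\sub{h+1}B$ and
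$\pi\Phi A\sub{n-h+1}A$, every $\tau$-invariant lattice $\Lambda$ satisfies
\begin{equation}\label{eq:vertex}
\begin{aligned}
B\subset\Lambda\subset\Lambda^\vee&\ \Longrightarrow\ \Lambda\in\CL_0^+,\\
A\subset\Lambda\subset\pi\Lambda^\vee&\ \Longrightarrow\ \Lambda\in\CL_1^+.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:cover}
We have $\Lambda_B\in\CL_0^+$ or $\Lambda_A\in\CL_1^+$.
\end{proposition}

The proof uses the following form of Vollaard's chain argument.

\begin{lemma}\label{lem:chain}
Suppose that $L_0\sub1L_1$ and $\tau L_0\sub1L_1$, and put
$L_{j+1}:=L_j+\tau L_j$ for $j\ge1$. Then each $L_j/L_{j-1}$ has length at most
one, and $L_j$ is $\tau$-invariant for large $j$. If $L_m\ne L_{m-1}$, then
every $\tau$-invariant lattice contained in $L_{m-1}$ is contained in $L_0$.
\end{lemma}

\begin{proof}
Suppose that $L_{j-1}$ and $\tau L_{j-1}$ have index one in $L_j$, and that
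$L_j\ne\tau L_j$. Then $\tau L_{j-1}$ has index one in both $L_j$ and
$\tau L_j$. Hence it is their intersection, and both have index one in their
sum $L_{j+1}$. By induction, this continues until we reach a $\tau$-invariant
$L_c$ with $c\ge1$. We do reach one, since all $L_j$ lie in any
$\tau$-invariant lattice containing $L_1$. For $1\le j<c$, a $\tau$-invariant
lattice in $L_j$ lies in $L_j\cap\tau L_j=\tau L_{j-1}$, and hence in
$L_{j-1}$. As $L_m\ne L_{m-1}$ means $m\le c$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
By Proposition \ref{prop:points}, the lemma applies to the chains $(A_j)$ and
$(B_j)$ that begin with
\[
A_0=\Phi^{-1}B\subset A_1=A,\qquad B_0=\Phi^{-1}A\subset B_1=B.
\]
From $\pi B\subset A\subset B$, we get $\pi B_j\subset A_j\subset B_j$ for all
$j\ge0$. Let $m\ge1$ be the last step at which either chain grows. Then
$A_m=\Lambda_A$ and $B_m=\Lambda_B$. The inclusion and multiplication by $\pi$
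induce maps
\[
u:\Lambda_A/A_{m-1}\to\Lambda_B/B_{m-1},\qquad
v:\Lambda_B/B_{m-1}\to\Lambda_A/A_{m-1}.
\]
The two modules have length at most one and are not both zero, and $vu=\pi=0$.
Therefore \emph{one of $u,v$ is zero and has nonzero target}. Indeed, if both
modules are nonzero, then $u$ and $v$ cannot both be isomorphisms; otherwise,
take the map whose source is zero.

If this map is $u$, the lemma gives $\Lambda_A\subset\Phi^{-1}A$. Applying
$\Phi$, we get $A\subset\pi\Lambda_A^\vee$, and so
$\Lambda_A\subset\pi\Lambda_A^\vee$. If it is $v$, the lemma gives
$\pi\Lambda_B\subset\Phi^{-1}B$. Applying $\Phi$, we get
$B\subset\Lambda_B^\vee$, and so $\Lambda_B\subset\Lambda_B^\vee$. We conclude
by \eqref{eq:vertex}.
\end{proof}

\section{The subschemes $\CN_\Lambda$}\label{sec:strata}

In this section, we define $\CN_\Lambda$, identify it with an explicit
subvariety of a flag variety, and prove Theorem \ref{thm:main}.

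\subsection{Subschemes attached to vertex lattices}

Let $L\subset N_0$ be a $\tau$-invariant lattice. Then
$\CV^{-1}L=\CF^{-1}L$, and $L\oplus\CV^{-1}L$ is a Dieudonn\'e module with dual
$\Phi L\oplus\CV^{-1}\Phi L$. It defines a framed module $X_L$ over $k$, and
\[
X_L^\vee=X_{\Phi L},\qquad \Fil(X_L)_0=D(X_L)_0=L/\pi L.
\]

\begin{definition}[{\cite[Section 3.2]{Cho}}]\label{def:stratum}
For $\Lambda\in\CL_i^+$, let $\CN_\Lambda$ be the closed subfunctor of
$\CN\otimes k$ on which $X_{\pi^{i+1}\Lambda^\vee}\le X\le X_\Lambda$.
\end{definition}

By duality and \eqref{eq:moduli}, one of these two conditions implies the
other. Thus $\CN_\Lambda$ is defined by the single condition
\begin{equation}\label{eq:single}
X^\vee\le X_\Lambda\quad(i=0),\qquad\qquad X\le X_\Lambda\quad(i=1).
\end{equation}
A graded Dieudonn\'e module $M$ lies in $\Lambda\oplus\CV^{-1}\Lambda$ as soon
as $M_0\subset\Lambda$, because $\CV M_1\subset M_0$. So on $k$-points,
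\eqref{eq:single} reads
\begin{equation}\label{eq:kpoints}
B\subset\Lambda\quad(i=0),\qquad\qquad A\subset\Lambda\quad(i=1).
\end{equation}

\begin{remark}[cf.\ {\cite[Remark 5.2]{Cho}}, \cite{HZ}]\label{rem:duality}
Replace $\lambda_\BX$ by $\pi^{-1}\lambda_\BX$, and take $\pi\BX^\vee$ as the
framing object. This multiplies all duals of lattices and of framed modules by
$\pi$. By (D2), duality preserves the signature. Hence, by \eqref{eq:moduli},
the map $X\mapsto\pi X^\vee$ is an isomorphism from $\CN\otimes k$ to the
corresponding space of level $n-h$. On points, it is
$(A,B)\mapsto(\pi B,A)$. The old $\CL_1^+$ is the new $\CL_0^+$, and
$\Lambda\mapsto\pi\Lambda$ takes the old $\CL_0^+$ to the new $\CL_1^+$. By
\eqref{eq:single}, the subfunctors $\CN_\Lambda$ correspond. It therefore
suffices to treat $i=0$ in any statement about a single family.
\end{remark}

From now until Section \ref{ss:global}, we fix $\Lambda\in\CL_0^+$. By the
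parity noted after \eqref{eq:index}, we can write $t(\Lambda)=2l+h+1$ with
$l\ge0$.

\begin{lemma}[cf.\ {\cite[Lemma 4.2]{VW}}]\label{lem:projective}
$\CN_\Lambda$ is a projective $k$-scheme.
\end{lemma}

\begin{proof}
Let $G$ be the finite $k$-scheme $\Ker(X_{\Phi\Lambda}\to X_\Lambda)$. A point
$X\in\CN_\Lambda(S)$ is determined by $H=\Ker(X_{\Phi\Lambda,S}\to X)$, which
is a finite locally free closed subscheme of $G_S$. The rank of $H$ is fixed by
the condition that $\rho_X$ has height $0$. Conversely, such an $H$ comes from
a point if and only if it is an $O_E$-stable subgroup whose quotient $X$ is
strict, has signature $(1,n-1)$ and satisfies $\pi X^\vee\le X\le X^\vee$.
These are closed conditions on the Hilbert scheme of $G$, which is projective.
\end{proof}

\subsection{The Deligne--Lusztig variety $Y_\Lambda$}

Write $\Lambda/\Phi\Lambda=V_k$, where $V$ is the $\BF_{q^2}$-space of
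$\tau$-fixed vectors. It has dimension $2l+h+1$, and $\{\cdot,\cdot\}$ reduces
to a nondegenerate skew-hermitian form $(\cdot,\cdot)$ on it. For an
$\BF_{q^2}$-algebra $R$, we extend the form to $V_R$ by $(ax,by)=ab^q(x,y)$.
For a direct summand $U\subset V_R$, we put $U^\cv:=\{x\mid(x,U)=0\}$. By
\eqref{eq:form}, all $x,y\in V_k$ satisfy
\begin{equation}\label{eq:flip}
(x,y)=0\iff(\tau y,x)=0\iff(\tau x,\tau y)=0.
\end{equation}

\begin{definition}
Let $Y_\Lambda=Y(V)$ be the projective $\BF_{q^2}$-scheme of flags
$P\subset Q\subset V_R$ of ranks $l$ and $l+h$ such that
\[
(P,Q)=(Q,P)=0,\qquad\text{that is,}\qquad P\subset Q^\cv,\quad Q\subset P^\cv.
\]
We use the same symbol for its base change to $k$.
\end{definition}

Note that $Q^\cv/P$ and $P^\cv/Q$ have rank one. Since $\epsilon^q=0$, the
value of $(x,y)$ on $V_{k[\epsilon]}$ depends on $y$ only modulo $\epsilon$.
Hence the tangent space of $Y_\Lambda$ at a $k$-point $(P,Q)$ consists of the
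lifts $(\tilde P,\tilde Q)$ to $k[\epsilon]$ such that
\begin{equation}\label{eq:tangent}
\tilde P\subset Q^\cv\otimes k[\epsilon],\qquad
\tilde Q\subset P^\cv\otimes k[\epsilon],\qquad \tilde P\subset\tilde Q.
\end{equation}

\begin{proposition}\label{prop:Y}
$Y_\Lambda$ is smooth and geometrically irreducible of dimension $l+h$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} A lift as in \eqref{eq:tangent} is a pair of linear maps
$P\to Q^\cv/P$ and $Q\to P^\cv/Q$, where the restriction of the second to $P$
is induced by the first. So every tangent space has dimension $l+h$. On the
other hand, the flag variety has dimension $l^2+2lh+l+h$. Take a local basis
$e_1,\dots,e_{l+h}$ of $Q$ whose first $l$ members span $P$. Then $Y_\Lambda$
is cut out by the $l^2+2lh$ equations $(e_a,e_b)=0$ with $\min(a,b)\le l$.
Hence it is smooth of pure dimension $l+h$.

\emph{Irreducibility.} If $l=0$, then $Y_\Lambda\simeq\BP^h$. Let $l\ge1$, and
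let $\Delta_r\subset\BP(V_k)$ be the locus where $x,\tau x,\dots,\tau^rx$ are
linearly dependent. At such a point, $\tau x,\dots,\tau^rx$ span a
$\tau$-invariant subspace containing $x$. Invariant subspaces are defined over
$\BF_{q^2}$, so there are finitely many, and $\dim\Delta_r\le r-1$.

Let $Z\subset\BP(V_k)=\BP^{2l+h}$ be defined by the $l$ equations
\[
(x,\tau^jx)=0,\qquad 0\le j<l.
\]
Their differentials at $x$ are the linear forms $(\cdot,\tau^jx)$, which are
independent outside $\Delta_{l-1}$. Every component of $Z$ has dimension at
least $l+h$. Thus $Z$ is a complete intersection of dimension $l+h\ge1$ which
is smooth in codimension one. Such a scheme is normal and connected
(\cite[Proposition II.8.23, Exercise III.5.5]{Har}), so $Z$ is integral.
Consider the morphism from $Z\setminus\Delta_l$ to $Y_\Lambda$ given by
\[
g(x)=(P,Q):=\bigl(\Span(\tau x,\dots,\tau^lx),\
\Span(x,\dots,\tau^lx)^\cv\bigr).
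\]
It is well defined by \eqref{eq:flip}: the equations of $Z$ give
$(\tau^ax,\tau^bx)=0$ for $-l\le b-a<l$, hence $P\subset Q$, and
$(Q,\tau^{-1}P)=0$ gives $(P,Q)=0$. It remains to show that $g$ has dense
image.

Let $e\in V$ be nonzero. If $e\in P$ for some point $(P,Q)$, then $e$ is
isotropic and $Q\subset e^\cv$. So the locus where $e\in P$ is either empty or
a copy of $Y(e^\cv/\BF_{q^2}e)$, of dimension $l-1+h$. Hence the points
$(P,Q)$ with $P\cap V=0$ are dense in $Y_\Lambda$. Take such a point. By
\eqref{eq:flip}, we have $Q\subset(P+\tau^{-1}P)^\cv$, and so
$\dim(P+\tau^{-1}P)\le l+1$. Thus consecutive $\tau$-translates of $P$ meet in
codimension at most one, and there is a nonzero
$x\in\tau^{-1}P\cap\dots\cap\tau^{-l}P$. We have $x\in Z$ because $(P,P)=0$,
and $x\notin\Delta_l$ because $P\cap V=0$. Comparing dimensions, we find
$(P,Q)=g(x)$.
\end{proof}

We now compare $Y_\Lambda$ with the variety used in \cite{Cho}. Let $I$ be the
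type of the flags $U\subset W$ of dimensions $l+1$ and $l+h+1$. The Frobenius
of $\mathrm{SU}(V)$ sends such a flag to $W^\cv\subset U^\cv$. The
Deligne--Lusztig variety $X_I(w)$ is the locus where these two flags are in
relative position $w$. It is nonempty by Lang's theorem.

\begin{proposition}\label{prop:DL}
Let $w$ be the transposition of $l+1$ and $l+h+1$ (the identity if $h=0$).
Then $Y_\Lambda\simeq X_I(\mathrm{id})\cup X_I(w)=\overline{X_I(w)}$ over
$\BF_{q^2}$.
\end{proposition}

\begin{proof}
Choose coordinates on $V$ in which $(x,y)$ is a scalar multiple of
$\sum x_jy_j^q$. Let $U^\circ$ denote the orthogonal complement for the
bilinear form $\sum x_jy_j$. Then $U^\cv$ is the Frobenius pullback of
$U^\circ$, so the operations $\circ$ and $\cv$ commute. Therefore the
isomorphism of flag varieties $(P,Q)\mapsto(U,W)=(Q^\circ,P^\circ)$ takes
$Y_\Lambda$ to the locus where $W^\cv\subset U$ and $U^\cv\subset W$.

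The relative position of $U\subset W$ and $W^\cv\subset U^\cv$ is given by the
dimensions of the four pairwise intersections. The two inclusions prescribe
three of them, and leave $\dim(U\cap U^\cv)\in\{l,l+1\}$. The value $l$ is the
position $w$. The value $l+1$, which requires $h>0$, is the position
$\mathrm{id}$. Thus $X_I(w)$ is a nonempty open subset of this locus, which is
integral by Proposition \ref{prop:Y}.
\end{proof}

\subsection{The isomorphism from $\CN_\Lambda$ to $Y_\Lambda$}

For $X\in\CN_\Lambda(S)$, we have isogenies
\begin{equation}\label{eq:chain}
X_{\Phi\Lambda,S}\to X\to X^\vee\to X_{\Lambda,S}.
\end{equation}
Let $P_X\subset Q_X$ be the images of $\Fil(X)_0$ and $\Fil(X^\vee)_0$ in the
quotient $V_k\otimes O_S$ of
$D(X_{\Lambda,S})_0=(\Lambda/\pi\Lambda)\otimes O_S$.

\begin{lemma}\label{lem:compare}
The rule $X\mapsto(P_X,Q_X)$ gives
\begin{enumerate}
\item a bijection $\CN_\Lambda(k)\to Y_\Lambda(k)$;
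\item a linear injection between the tangent spaces at corresponding points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:kpoints} and \eqref{eq:index}, a point $X=(A,B)$ of
$\CN_\Lambda$ satisfies $\Phi\Lambda\subset A\sub hB\sub l\Lambda$. By (D2),
$(P_X,Q_X)$ is the flag
\[
P=\Phi^{-1}B/\Phi\Lambda,\qquad Q=\Phi^{-1}A/\Phi\Lambda.
\]
These formulas give a bijection between all pairs
$\Phi\Lambda\subset A\sub hB\sub l\Lambda$ and all flags of dimensions $l$ and
$l+h$. Its inverse is given by $A/\Phi\Lambda=Q^\cv$ and
$B/\Phi\Lambda=P^\cv$. For any such pair, we have
$\pi B\subset\pi\Lambda\subset\Phi\Lambda\subset A$. The remaining conditions
of Proposition \ref{prop:points} are $\Phi^{-1}B\sub1A$ and
$\Phi^{-1}A\sub1B$. They say that $P\subset Q^\cv$ and $Q\subset P^\cv$.

(2) Let $\tilde X\in\CN_\Lambda(k[\epsilon])$ lift $X$. By (D3), applying
$D(\cdot)_0$ to \eqref{eq:chain} for $\tilde X$ gives the base change to
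$k[\epsilon]$ of
\[
\Phi\Lambda/\pi\Phi\Lambda\to A/\pi A\to B/\pi B\to\Lambda/\pi\Lambda.
\]
These maps respect $\Fil$, and $\Fil(X_{\Phi\Lambda})_0$ is the whole first
term. So $\Fil(\tilde X)_0$ and $\Fil(\tilde X^\vee)_0$ contain the images of
that term. Hence they are the full preimages of direct summands
\[
P_{\tilde X}\subset(A/\Phi\Lambda)\otimes k[\epsilon],\qquad
Q_{\tilde X}\subset(B/\Phi\Lambda)\otimes k[\epsilon].
\]
This pair satisfies \eqref{eq:tangent} and depends linearly on $\tilde X$. It
determines $\Fil(\tilde X)_0$. It also determines $\Fil(\tilde X)_1$, which is
the annihilator of $\Fil(\tilde X^\vee)_0$. By (D3), it determines the
deformation $\tilde X$. The action and the framing lift in at most one way, by
the rigidity of quasi-isogenies.
\end{proof}

\begin{theorem}\label{thm:iso}
The rule $X\mapsto(P_X,Q_X)$ defines an isomorphism
$f:\CN_\Lambda\to Y_\Lambda$.
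\end{theorem}

\begin{proof}
On the reduced scheme $(\CN_\Lambda)_{red}$, the sheaves $P_X$ and $Q_X$ are
images of maps of vector bundles whose rank is the same at all $k$-points.
Hence they are subbundles, and their formation commutes with base change. By
Lemma \ref{lem:compare} (1), they define a morphism
$f:(\CN_\Lambda)_{red}\to Y_\Lambda$ which is bijective on $k$-points. It is
proper by Lemma \ref{lem:projective}, so it is a homeomorphism. Thus
$\CN_\Lambda$ has dimension $l+h$ at every $k$-point. By
Lemma \ref{lem:compare} (2), its tangent spaces have dimension at most $l+h$.
Therefore $\CN_\Lambda$ is smooth, and in particular reduced.

Now $f$ is defined on $\CN_\Lambda$. It is proper, and it is injective on
$k$-points and on tangent spaces. Hence it is a closed immersion. Since it is
surjective and $Y_\Lambda$ is reduced, it is an isomorphism.
\end{proof}

\begin{remark}\label{rem:twist}
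The map $(A,B)\mapsto(A/\Phi\Lambda,B/\Phi\Lambda)$ of \cite{Cho} is the
composite of $f$ with the Frobenius $(P,Q)\mapsto(Q^\cv,P^\cv)$, and so its
differential is zero. This is why we use the Hodge filtrations, and then pass
to $\overline{X_I(w)}$ by the linear duality $\circ$. The corresponding twist
in \cite{VW} is discussed in \cite{HLS}.
\end{remark}

\subsection{The global structure of $\CN$: proof of the main theorem}
\label{ss:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:duality}, we may take $i=0$ whenever only one family is
involved.

(1) Combine Theorem \ref{thm:iso} with Propositions \ref{prop:Y} and
\ref{prop:DL}.

(3) This follows from \eqref{eq:single}, as $X_{\Lambda'}\le X_\Lambda$.

(2) A lattice $\Lambda'\subsetneq\Lambda$ in $\CL_0^+$ contains $\Phi\Lambda$,
and it has smaller type by \eqref{eq:index}. Hence
$\CN_\Lambda\setminus\CN_\Lambda^0$ is a finite union of closed subsets of
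smaller dimension, and $\CN^0_\Lambda$ is open and dense.

If $(A,B)\in\CN_\Lambda(k)$, then
$\Lambda_B\subset\Lambda\subset\Lambda^\vee\subset\Lambda_B^\vee$, so
$\Lambda_B\in\CL_0^+$ by \eqref{eq:vertex}. It follows that
$\CN_\Lambda^0(k)$ is the set of points with $\Lambda_B=\Lambda$. This gives
the disjointness and the decomposition of $\CN_\Lambda$.

On a quasi-compact open subset of $\CN_{red}$, some $\pi^r\rho_X^{-1}$ is an
isogeny. So the lattices $A$ of its points all contain one $\tau$-invariant
lattice $L$. If a scheme $\CN_\Lambda$ of either family meets this subset, then
$L\subset\Lambda\subset\Lambda^\vee\subset L^\vee$. This leaves finitely many
$\Lambda$, so the strata are locally finite. They cover $\CN(k)$ by
Proposition \ref{prop:cover}, and hence they cover $\CN_{red}$.

(4) Put $\Lambda''=\Lambda\cap\Lambda'$. If $(A,B)$ is a common point of
$\CN_\Lambda$ and $\CN_{\Lambda'}$, then
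$B\subset\Lambda''\subset\Lambda''^\vee$, so $\Lambda''\in\CL_0^+$ by
\eqref{eq:vertex}. Conversely, if $\Lambda''\in\CL_0^+$, then the intersection
contains $\CN_{\Lambda''}$, which is nonempty by (1).

For the equality of schemes, note that the diagonal map
$\Lambda''\to\Lambda\oplus\Lambda'$ of $O_E$-lattices has torsion-free
cokernel, and hence has a retraction. The construction $L\mapsto X_L$ is an
additive functor in $O_E$-linear maps: a map $\varphi$ acts on $\CV^{-1}L$ by
$\CV^{-1}\varphi\CV$. So $X_{\Lambda''}\to X_\Lambda\times X_{\Lambda'}$ has a
retraction as well. Therefore, over any base, $X^\vee\le X_\Lambda$ and
$X^\vee\le X_{\Lambda'}$ imply $X^\vee\le X_{\Lambda''}$.

(5) A common point $(A,B)$ gives
$\pi\Lambda_1^\vee=\Phi\Lambda_1\subset\Phi A\subset B\subset\Lambda_0$.
Conversely, assume $\Phi\Lambda_1\subset\Lambda_0$, and choose a maximal chain
of $\tau$-invariant lattices from $\Phi\Lambda_1$ to $\Lambda_0$. By
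\eqref{eq:index}, the index $[L:\Phi L]$ increases along this chain in steps of
two and has the parity of $h+1$. It starts at $n-t(\Lambda_1)\le h-1$ and ends
at $t(\Lambda_0)\ge h+1$. So there are consecutive members $L\sub1B$ with
$[B:\Phi B]=h+1$. Put $A:=\Phi L$. Then $\Phi^{-1}B=\Phi B\sub1A$, and
\[
\pi B\subset\pi\Lambda_0\subset\Phi\Lambda_0\subset A\subset\Lambda_1
\subset\Phi\Lambda_1\subset B\subset\Lambda_0.
\]
In particular, $\pi B\subset A\sub hB$. By Proposition \ref{prop:points} and
\eqref{eq:kpoints}, $(A,B)$ is a point of
$\CN_{\Lambda_0}\cap\CN_{\Lambda_1}$.
\end{proof}

\begin{corollary}
The irreducible components of $\CN_{red}$ are the $\CN_\Lambda$ with $\Lambda$
maximal in $\CL_0^+$ or in $\CL_1^+$.
\end{corollary}

\begin{proof}
By (1) and (2), the components are the maximal members among the
$\CN_\Lambda$. Within one family, $\CN_\Lambda\subset\CN_{\Lambda'}$ forces
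$\Lambda\subset\Lambda'$, by (4) and the dimension formula. Both families occur
only if $0<h<n$. In that case, every point of $\CN_{\Lambda_1}$ satisfies
$A\subset\Lambda_1\subset\Phi\Lambda_1\subset\Phi^{-1}A$. On $\CN_{\Lambda_0}$,
the condition $A\subset\Phi^{-1}A$ reads $Q^\cv\subset Q$, and it defines the
proper subset $X_I(\mathrm{id})$. So
$\CN_{\Lambda_0}\not\subset\CN_{\Lambda_1}$. The opposite inclusion is excluded
by Remark \ref{rem:duality}.
\end{proof}

\begin{remark}\label{rem:descent}
For $F/\BQ_p$ unramified, \cite{Cho} defines $\CN$ over $O_E$, using a framing
object over $\BF_{q^2}$ on whose rational Dieudonn\'e module $\tau$ is the
identity. Then the modules $X_L$, the schemes $\CN_\Lambda$ and the morphism
$f$ are defined over $\BF_{q^2}$ by the same formulas. Each assertion of
Theorems \ref{thm:main} and \ref{thm:iso} can then be checked after the base
change to $k$, so both theorems hold over $\BF_{q^2}$.
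\end{remark}

\end{document}
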